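\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Oph}{\operatorname{Op}_\hbar}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Equidistribution for the perturbed Schr\"odinger equation]{A commutator proof of equidistribution for the perturbed Schr\"odinger equation on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivi\`ere proved that, on a compact hyperbolic surface, a small generic potential makes the solutions of the semiclassical Schr\"odinger equation equidistribute in logarithmic time, when the initial data lie in a narrow spectral window. We give a short proof of his theorem, for arbitrary smooth potentials and for a larger range of times. A commutator identity shows that the relevant part of the limit measure is invariant under the horocycle flow. Neither structural stability nor estimates on polynomials are needed.
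\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected and oriented surface without boundary, of constant curvature $-1$, and let $V\in\ml{C}^\infty(M,\IR)$. We set
$$\hat P_\eps:=-\frac{\hbar^2\Delta_g}{2}+\eps V,\qquad p_\eps(x,\xi):=\frac{\|\xi\|_x^2}{2}+\eps V(x),$$
and we write $G_\eps^t$ for the flow of the Hamiltonian vector field $H_{p_\eps}$. Given $\eps_\hbar\to0$ and normalized states $\psi_\hbar\in L^2(M)$, we consider the equation
\begin{equation}\label{e:schr}
i\hbar\,\partial_tu_\hbar=\hat P_{\eps_\hbar}u_\hbar,\qquad u_\hbar(0)=\psi_\hbar.
\end{equation}
The location of the solution in phase space is recorded by its Wigner distribution
$$\mu_\hbar(t)(a):=\la u_\hbar(t),\Oph(a)u_\hbar(t)\ra,\qquad a\in\ml{C}_c^\infty(T^*M),$$
where $\Oph$ is a semiclassical quantization (see appendix~\ref{a:pdo}). The question is whether the perturbation forces $\mu_\hbar(t)$ to approach the Liouville probability measure $L$ on the unit cotangent bundle $S^*M$ once $t$ exceeds $|\log\eps_\hbar|$.

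Eswarathasan and Rivi\`ere~\cite{EsRi17} gave a positive answer for most members of a suitable family of perturbations, and after averaging in time. Rivi\`ere~\cite{Ri16} then treated a single perturbation at a single time, for initial data in a spectral window of size $\hbar$. His proof, which is the only one we know of, conjugates the perturbed flow to a time change of the geodesic flow by means of the strong structural stability theorem. The purpose of this article is to prove the same theorem by differentiating the perturbed flow instead. The only results we take from the literature are the basic rules of semiclassical calculus, the structure equations of $S^*M$, and the unique ergodicity of the horocycle flow~\cite{Fu73}.

\section{Statement of the main result}

\subsection{Semiclassical measures}

From now on, $\hbar$ tends to $0$ along a sequence. Let $\Pi_R:=\mathbf{1}_{[1-R\hbar,1+R\hbar]}(-\hbar^2\Delta_g)$. As in~\cite{Ri16}, the assumption on the initial data is
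\begin{equation}\label{e:window}
\|\psi_\hbar\|_{L^2}=1,\qquad \theta(R):=\limsup_{\hbar\to0}\|\psi_\hbar-\Pi_R\psi_\hbar\|_{L^2}\longrightarrow0\quad\text{as }R\to+\infty.
\end{equation}
Since $\hat P_\eps$ commutes with its propagator, one has, for every $t$,
$$\big\|(\hat P_0-\tfrac12)e^{-it\hat P_\eps/\hbar}\Pi_R\psi_\hbar\big\|_{L^2}\leq \frac{R\hbar}{2}+2\eps\|V\|_\infty.$$
The solutions of~\eqref{e:schr} thus stay localized at energy $1/2$. Hence, for any times $\tau_\hbar$, the accumulation points of $\mu_\hbar(\tau_\hbar)$ in $\ml{D}'(T^*M)$ are probability measures on $S^*M$~\cite[Ch.~5]{Zw12}. They are called semiclassical measures.

\subsection{Main theorem}

Let $X_0$ be the geodesic vector field on $S^*M$, and let $\xi^\perp$ be the image of $\xi$ under the rotation of angle $\pi/2$. Following~\cite{Ri16}, we define on $S^*M$
$$f_V(x,\xi):=g_x^*(d_xV,\xi^\perp),\qquad \ml{C}_V:=\bigcap_{j\geq0}\big\{X_0^jf_V=0\big\}.$$

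\begin{theo}\label{t:main}
Assume that $\eps_\hbar\to0$ and that $\eps_\hbar\geq\hbar^\nu$ for small $\hbar$, where $0<\nu<1/2$. Let $(\psi_\hbar)$ satisfy~\eqref{e:window}, and assume that $\mu_\hbar(0)$ converges to $\mu_0$. Let $1<c_1\leq c_2<1/(2\nu)$, and let $(\tau_\hbar)$ satisfy, for small $\hbar$,
$$c_1|\log\eps_\hbar|\leq\tau_\hbar\leq c_2|\log\eps_\hbar|.$$
Then every accumulation point $\mu$ of $\mu_\hbar(\tau_\hbar)$ satisfies
\begin{equation}\label{e:main}
\mu\geq\big(1-\mu_0(\ml{C}_V)\big)L.
\end{equation}
Consequently, for every $a\in\ml{C}^\infty(S^*M,\IR)$,
\begin{equation}\label{e:main2}
\mu_0(\ml{C}_V)\min a\ \leq\ \mu(a)-\big(1-\mu_0(\ml{C}_V)\big)\int_{S^*M}a\,dL\ \leq\ \mu_0(\ml{C}_V)\max a.
\end{equation}
\end{theo}

Under the extra condition $c_2<3/2$, this is Theorem~2.5 of~\cite{Ri16} (we follow the numbering of the arXiv version). That condition came from a H\"older exponent attached to the conjugating homeomorphism, and it disappears here. The range of times is therefore larger when $\nu<1/3$.

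\begin{coro}
In the setting of theorem~\ref{t:main}, if $\mu_0(\ml{C}_V)=0$, then $\mu_\hbar(\tau_\hbar)$ converges to $L$.
\end{coro}

We recall that $\ml{C}_V$ is empty for an open and dense set of potentials~\cite[Prop.~C.1]{Ri16}.

\subsection{Comparison with earlier work}

The argument of~\cite{Ri16} shows that $G_\eps^\tau$ equidistributes short geodesic arcs. It relies on structural stability with smooth dependence on $\eps$, and on an expansion of the inverse conjugacy established in~\cite{EsRi17}. These turn the image of an arc into a horocycle with a polynomial parametrization. The critical points of the polynomial are removed with Cartan's lemma, and the rest of the arc is cut into pieces on which unique ergodicity applies.

We replace all of this by two applications of one observation: under~\eqref{e:window}, the distribution $\mu_\hbar(0)$ almost annihilates $H_{p_0}q$ whenever $q$ is small and $H_{p_0}q$ is bounded (lemma~\ref{l:cobound}).
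\begin{enumerate}
\item Let $X^u$ generate the unstable horocycle flow. Writing $H_{p_0}=H_{p_\eps}-\eps H_V$ and using Gronwall's lemma, one finds on $S^*M$
$$H_{p_0}\left(\frac{a\circ G_\eps^\tau}{\eps e^\tau}\right)=f_V\cdot(X^ua)\circ G_\eps^\tau+o(1).$$
As $\eps e^\tau\to+\infty$, the part of $\mu$ issued from $\{f_V\neq0\}$ is invariant under $X^u$, so it is a multiple of $L$.
\item An explicit choice of $q$, independent of $\hbar$, shows that $\mu_0$ does not charge $\{f_V=0\}\setminus\ml{C}_V$. The long time dynamics near the zeros of $f_V$ never has to be studied.
\end{enumerate}

\begin{rema}
The underlying geometric idea is Rivi\`ere's: the initial data are almost invariant for short times, and the perturbed flow shears the geodesic direction towards the unstable one at a rate given by $f_V$. He modeled it on Marcus's proof of mixing for horocycle flows~\cite{Mar77}. Infinitesimal and commutator versions of Marcus's argument are due to Forni and Ulcigrai~\cite{FoUl12} and to Tiedra de Aldecoa~\cite{Ti17}. On Zoll manifolds, Maci\`a and Rivi\`ere~\cite{MaRi16} used commutators to derive an extra invariance of semiclassical measures from a small potential. Horocycle invariance and Furstenberg's theorem also serve to identify semiclassical measures of eigenfunctions in other problems; see~\cite{ChLe25}, where the observation is attributed to Zelditch, and~\cite{Han26}. Step~(2) adapts the classical proof that the gradient of a Sobolev function vanishes almost everywhere on a level set~\cite[\S7.4]{GiTr01}.
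\end{rema}

\begin{rema}
The article~\cite{Ri16} also contains a variant of its main theorem for wider spectral windows (Prop.~4.4) and applications to the Loschmidt echo. We do not revisit them.
\end{rema}

\subsection{Organization of the article}

Section~\ref{s:geom} collects the geometric facts we need. In section~\ref{s:reduction}, we deduce theorem~\ref{t:main} from a proposition on the classical flow, which is proved in section~\ref{s:dyn}. Appendix~\ref{a:pdo} reviews the three rules of semiclassical calculus used in the proof.

\section{Geodesic and horocycle flows on hyperbolic surfaces}\label{s:geom}

Let $\Theta$ be the generator of the rotations in the fibers of $S^*M$, and let $Y:=[\Theta,X_0]$. Then $(X_0,Y,\Theta)$ is a frame on $S^*M$, and in curvature $-1$ the structure equations give $[Y,X_0]=\Theta$ (see e.g.~\cite[\S2.1]{ChLe25}). The unstable and stable horocycle flows are generated by $X^u:=\frac12(\Theta+Y)$ and $X^s:=\frac12(\Theta-Y)$, and
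$$[X^u,X_0]=X^u,\qquad[X^s,X_0]=-X^s,\qquad\Theta=X^u+X^s.$$

\begin{theo}[Furstenberg~\cite{Fu73}]\label{t:furst}
The only probability measure on $S^*M$ invariant under the flow of $X^u$ is $L$.
\end{theo}

We identify the complement of the zero section in $T^*M$ with $S^*M\times(0,+\infty)$, the last coordinate being $r:=\|\xi\|_x$. Functions and vector fields on $S^*M$ are extended independently of $r$, and we work in the frame
$$(E_1,E_2,E_3,E_4):=(X^u,X^s,X_0,\partial_r).$$
One has $H_{p_\eps}=H_{p_0}+\eps H_V$ and $H_{p_0}=rX_0$, so that
\begin{equation}\label{e:brackets}
[E_1,H_{p_0}]=rE_1,\quad[E_2,H_{p_0}]=-rE_2,\quad[E_3,H_{p_0}]=0,\quad[E_4,H_{p_0}]=E_3.
\end{equation}
The field $H_V$ is the vertical field $-d_xV$. Decomposing $d_xV$ along $\xi$ and $\xi^\perp$ gives
\begin{equation}\label{e:HV}
H_V=-\frac{f_V}{r}\,(X^u+X^s)-(X_0V)\,\partial_r.
\end{equation}
Finally, $p_\eps=r^2/2+\eps V$ is preserved by $G_\eps^t$. Hence, for small $\eps$,
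\begin{equation}\label{e:drift}
|r\circ G_\eps^t-r|\leq C\eps\quad\text{on }\{1/2\leq r\leq3/2\},\text{ for all }t\in\IR.
\end{equation}

\section{Reduction to a classical statement}\label{s:reduction}

We now place ourselves under the assumptions of theorem~\ref{t:main}. After an extraction, $\mu_\hbar(\tau_\hbar)$ converges to $\mu$. All symbols are real valued, and we abbreviate
$$\eps:=\eps_\hbar,\qquad\tau:=\tau_\hbar,\qquad a_t:=a\circ G_\eps^t.$$

\subsection{Symbols and the classical statement}

Fix $0<\eta<1/2$ so small that $c_1(1-\eta)>1$ and $\delta:=c_2\nu(1+\eta)<1/2$, and set $\Omega:=\{|r-1|<\eta\}$. The assumptions on $\eps$ and $\tau$ give, uniformly on $\Omega$,
\begin{equation}\label{e:scales}
\eps\tau\to0,\qquad\eps e^{r\tau}\to+\infty,\qquad e^{r\tau}\leq\hbar^{-\delta}.
\end{equation}
Let $S_\delta$ be the algebra of smooth $\hbar$-dependent functions $q$, supported in $\overline\Omega$, such that $\|q\|_{\ml{C}^k}=\ml{O}(\hbar^{-k\delta})$ for every $k\geq0$. For $q\in S_\delta$, the operator $\Oph(q)$ is selfadjoint and obeys the following standard rules (see appendix~\ref{a:pdo}):
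\begin{align}
&\|\Oph(q)\|\leq C_0\|q\|_\infty+o(1),\label{e:CV}\\
&\Oph(q)\geq-o(1)\quad\text{if }q\geq0,\label{e:garding}\\
&\tfrac i\hbar[\hat P_{\eps'},\Oph(q)]=\Oph(H_{p_{\eps'}}q)+\ml{O}_{L^2\to L^2}(\hbar^{1-2\delta})\quad\text{uniformly for }0\leq\eps'\leq1.\label{e:comm}
\end{align}
Here $C_0$ is independent of $q$, and the remainders are uniform on bounded subsets of $S_\delta$.

Everything we need to know about the perturbed flow is contained in the next statement. Its proof is given in section~\ref{s:dyn}.

\begin{prop}\label{p:dyn}
Let $a\in\ml{C}_c^\infty(\Omega)$ and $b\in\ml{C}^\infty(S^*M)$.
\begin{enumerate}
\item The functions $a_t$, $0\leq t\leq\tau$, are uniformly bounded in $S_\delta$.
\item There exists $q\in S_\delta$ such that $H_{p_0}q\in S_\delta$ and, as $\hbar\to0$,
$$\|q\|_\infty\to0,\qquad\big\|H_{p_0}q-bf_V\,(X^ua)_\tau\big\|_\infty\to0.$$
\end{enumerate}
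\end{prop}

\subsection{Two consequences of the commutator rule}

The first one is Egorov's theorem for logarithmic times~\cite{BoRo02}, whose usual proof is uniform in the perturbation. Let $a\in\ml{C}_c^\infty(\Omega)$. Since $\partial_ta_t=H_{p_\eps}a_t$, rule~\eqref{e:comm} and proposition~\ref{p:dyn}(1) give
$$\frac{d}{dt}\Big(e^{it\hat P_\eps/\hbar}\Oph(a_{\tau-t})e^{-it\hat P_\eps/\hbar}\Big)=\ml{O}_{L^2\to L^2}(\hbar^{1-2\delta}),\qquad0\leq t\leq\tau.$$
Integrating, and using $\tau=\ml{O}(|\log\hbar|)$, we obtain
\begin{equation}\label{e:egorov}
\mu(a)=\lim_{\hbar\to0}\mu_\hbar(0)(a_\tau).
\end{equation}
The second one exploits the size of the spectral window.

\begin{lemm}\label{l:cobound}
If $q$ and $H_{p_0}q$ belong to $S_\delta$, then, for every $R>0$,
$$\limsup_{\hbar\to0}\big|\mu_\hbar(0)(H_{p_0}q)\big|\leq C_0\limsup_{\hbar\to0}\Big(R\|q\|_\infty+2\theta(R)\|H_{p_0}q\|_\infty\Big).$$
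\end{lemm}

\begin{proof}
The state $\varphi:=\Pi_R\psi_\hbar$ satisfies $\|\varphi\|\leq1$ and $\|(\hat P_0-\frac12)\varphi\|\leq R\hbar/2$. By~\eqref{e:comm},
$$|\la\varphi,\Oph(H_{p_0}q)\varphi\ra|=\hbar^{-1}\big|\big\la\varphi,[\hat P_0-\tfrac12,\Oph(q)]\varphi\big\ra\big|+o(1)\leq R\|\Oph(q)\|+o(1).$$
Replacing $\varphi$ by $\psi_\hbar$ changes the left-hand side by at most $2\|\psi_\hbar-\varphi\|\,\|\Oph(H_{p_0}q)\|$. We conclude with~\eqref{e:CV}.
\end{proof}

\subsection{Proof of theorem~\ref{t:main}}

\subsubsection{The mass issued from $\{f_V\neq0\}$}

Fix $\sigma>0$ and set
$$b:=\frac{f_V}{f_V^2+\sigma^2},\qquad\beta:=bf_V\in[0,1],\qquad m_\hbar(a):=\mu_\hbar(0)(\beta a_\tau)\quad\text{for }a\in\ml{C}_c^\infty(\Omega).$$
By~\eqref{e:CV} and~\eqref{e:garding}, one has $\limsup|m_\hbar(a)|\leq C_0\|a\|_\infty$, and $\liminf m_\hbar(a)\geq0$ when $a\geq0$. After a diagonal extraction, $m_\hbar$ therefore converges to a nonnegative measure $m$ on $\Omega$. This measure has three properties.

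\emph{It is dominated by $\mu$.} For $a\geq0$, apply~\eqref{e:garding} to $(1-\beta)a_\tau$. Together with~\eqref{e:egorov}, this gives $m(a)\leq\mu(a)$. In particular, $m$ is carried by $S^*M$.

\emph{Its mass is $\mu_0(\beta)$.} Let $\chi\in\ml{C}_c^\infty(\Omega)$ be a function of $r$ alone, equal to $1$ on $S^*M$. By~\eqref{e:drift}, $\|\chi_\tau-\chi\|_\infty\to0$. Rule~\eqref{e:CV} then gives $m(S^*M)=m(\chi)=\mu_0(\beta)$.

\emph{It is invariant under the flow of $X^u$.} Given $a\in\ml{C}_c^\infty(\Omega)$, let $q$ be provided by proposition~\ref{p:dyn}(2). By~\eqref{e:CV} and lemma~\ref{l:cobound}, for every $R>0$,
$$|m(X^ua)|=\lim_{\hbar\to0}|\mu_\hbar(0)(H_{p_0}q)|\leq2C_0\,\theta(R)\,\|X^ua\|_\infty.$$
Letting $R\to+\infty$, we get $m(X^ua)=0$. As $X^u$ is tangent to $S^*M$, this holds for every $a\in\ml{C}^\infty(S^*M)$. Thus $\frac{d}{ds}m(a\circ e^{sX^u})=m\big(X^u(a\circ e^{sX^u})\big)=0$.

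Theorem~\ref{t:furst} now yields $\mu\geq m=\mu_0(\beta)L$. When $\sigma\to0$, the function $\beta$ increases to the indicator function of $\{f_V\neq0\}$. We have proved that
\begin{equation}\label{e:step1}
\mu\geq\mu_0(\{f_V\neq0\})\,L.
\end{equation}

\subsubsection{The zeros of $f_V$}

Let $F\in\ml{C}^\infty(S^*M)$ and $0<\sigma\leq1$. With $\chi$ as above, consider the $\hbar$-independent symbol
$$q:=\chi\,\sigma\arctan(F/\sigma)\,X_0F.$$
Uniformly on $\Omega$, one has
$$q=\ml{O}(\sigma),\qquad H_{p_0}q=r\chi\,\frac{\sigma^2}{\sigma^2+F^2}\,(X_0F)^2+\ml{O}(\sigma)=\ml{O}(1).$$
By lemma~\ref{l:cobound}, there is a constant $C$, independent of $\sigma$ and of $R\geq1$, such that
$$\int_{\{F=0\}}(X_0F)^2d\mu_0\leq\int_{S^*M}\frac{\sigma^2}{\sigma^2+F^2}\,(X_0F)^2d\mu_0\leq C\big(R\sigma+\theta(R)\big).$$
Let $\sigma\to0$, and then $R\to+\infty$. We find that $\mu_0(\{F=0,\ X_0F\neq0\})=0$. Now
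$$\{f_V=0\}\setminus\ml{C}_V\subset\bigcup_{j\geq0}\big\{X_0^jf_V=0,\ X_0^{j+1}f_V\neq0\big\},$$
and each set on the right is $\mu_0$-negligible, as one sees by taking $F=X_0^jf_V$. Hence
\begin{equation}\label{e:step2}
\mu_0(\{f_V\neq0\})=1-\mu_0(\ml{C}_V).
\end{equation}

\subsubsection{Conclusion}

Inequality~\eqref{e:main} follows from~\eqref{e:step1} and~\eqref{e:step2}. The measure $\mu-(1-\mu_0(\ml{C}_V))L$ is then nonnegative, with total mass $\mu_0(\ml{C}_V)$. Integrating $a$ against it gives~\eqref{e:main2}.\qed

\section{Derivatives of the perturbed flow}\label{s:dyn}

It remains to prove proposition~\ref{p:dyn}. The point is that the coefficients in~\eqref{e:brackets} depend on $r$ only. In the frame $(E_j)$, the linearized perturbed flow thus has almost constant coefficients, however far the trajectory moves from the unperturbed geodesic.

\subsection{The linearized equation}

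\begin{lemm}\label{l:ode}
Let $a\in\ml{C}_c^\infty(\Omega)$ and $k\geq1$. Uniformly on $\Omega$, for small $\eps$ and $0\leq t\leq1/\eps$,
\begin{align}
E_{j_1}\cdots E_{j_k}a_t&=\ml{O}(e^{krt}),\qquad1\leq j_1,\dots,j_k\leq4,\label{e:growth}\\
e^{-rt}H_Va_t&=-\frac{f_V}{r}\,(X^ua)_t+\ml{O}\big(\eps t+(1+t)e^{-rt}\big).\label{e:shear}
\end{align}
\end{lemm}

\begin{proof}
Fix $t$ and $\rho\in\Omega$, and write $r$ for the number $r(\rho)\geq1/2$. For $0\leq s\leq t$, we gather the derivatives of order $k$ into a vector
$$w_k(s):=\Big((E_{j_1}\cdots E_{j_k}a_s)(G_\eps^{t-s}\rho)\Big)_{j_1,\dots,j_k}\in(\IR^4)^{\otimes k}.$$
Then $w_k(0)=\ml{O}(1)$, and we have to estimate $w_k(t)$. Since $\partial_sa_s=H_{p_\eps}a_s$, the components of $w_k'(s)$ are the values at $G_\eps^{t-s}\rho$ of
\begin{equation}\label{e:leibniz}
[E_{j_1}\cdots E_{j_k},H_{p_\eps}]\,a_s=\sum_{n=1}^kE_{j_1}\cdots[E_{j_n},H_{p_\eps}]\cdots E_{j_k}\,a_s.
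\end{equation}
Write $[E_j,H_{p_\eps}]=\sum_lB_{jl}E_l$, and let $B(s)$ be the matrix $(B_{jl})$ at $G_\eps^{t-s}\rho$. By~\eqref{e:drift}, the trajectory stays in $\{1/4\leq r\leq2\}$, where each derivative of $B_{jl}$ is bounded uniformly in $\eps$. By~\eqref{e:brackets} and~\eqref{e:drift},
$$B(s)=A+\ml{O}(\eps),\qquad\text{where}\quad A(v_1,v_2,v_3,v_4):=(rv_1,-rv_2,0,v_3).$$
As $r\geq1/2$, one has $\la Av,v\ra\leq r|v|^2$. Expanding~\eqref{e:leibniz} with the Leibniz rule gives
$$w_k'=B_k(s)w_k+\ml{O}\big(|w_1|+\dots+|w_{k-1}|\big),$$
with no remainder if $k=1$. Here $B_k(s)$ is the sum of the actions of $B(s)$ on each of the $k$ factors of $(\IR^4)^{\otimes k}$, so that $\la B_k(s)w,w\ra\leq k(r+C\eps)|w|^2$. By Gronwall's lemma and $\eps t\leq1$, the propagator of $w'=B_k(s)w$ from time $s'$ to time $s\geq s'$ has norm $\ml{O}(e^{kr(s-s')})$. Duhamel's formula and an induction on $k$ then give
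$$|w_k(s)|\leq C_ke^{krs}+C_k\int_0^se^{kr(s-s')}e^{(k-1)rs'}ds'=\ml{O}(e^{krs}).$$
This proves~\eqref{e:growth}.

For $k=1$, we now know that $w_1'=Aw_1+\ml{O}(\eps e^{rs})$. Since $\|e^{sA}\|\leq e^{rs}$, it follows that $w_1(t)=e^{tA}w_1(0)+\ml{O}(\eps te^{rt})$. But $e^{tA}v=(e^{rt}v_1,e^{-rt}v_2,v_3,v_4+tv_3)$, and the first component of $w_1(0)$ is $(X^ua)_t(\rho)$. Hence, at the point $\rho$,
$$e^{-rt}\big(X^ua_t,\,X^sa_t,\,X_0a_t,\,\partial_ra_t\big)=\big((X^ua)_t,0,0,0\big)+\ml{O}\big(\eps t+(1+t)e^{-rt}\big).$$
Inserting this in~\eqref{e:HV} gives~\eqref{e:shear}.
\end{proof}

\subsection{Proof of proposition~\ref{p:dyn}}

For small $\hbar$, the support of $a_t$ lies in $\Omega$ by~\eqref{e:drift}. Part~(1) then follows from~\eqref{e:growth} and~\eqref{e:scales}.

For part~(2), we set
$$q:=\kappa\,b\,a_\tau,\qquad\kappa:=\frac{r}{\eps e^{r\tau}}.$$
By~\eqref{e:scales}, $\kappa$ tends to $0$ uniformly on $\Omega$, and so does $q$. Moreover, $H_{p_0}\kappa=0$, because $\kappa$ is a function of $r$. Since $H_{p_\eps}$ commutes with its own flow, one has $H_{p_0}a_\tau=(H_{p_\eps}a)_\tau-\eps H_Va_\tau$. Therefore
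\begin{equation}\label{e:identity}
H_{p_0}q=\kappa\Big((H_{p_0}b)\,a_\tau+b\,(H_{p_\eps}a)_\tau\Big)-rb\,e^{-r\tau}H_Va_\tau.
\end{equation}
The first term tends to $0$ uniformly. By~\eqref{e:shear} and~\eqref{e:scales}, the second one, with its sign, equals $bf_V(X^ua)_\tau+o(1)$ uniformly.

Finally, we check the symbol estimates. The derivatives of order $k$ of $e^{-r\tau}$ are $\ml{O}(\tau^ke^{-r\tau})$, and those of $H_Va_\tau$ are $\ml{O}(e^{(k+1)r\tau})$ by~\eqref{e:growth}. Both $\tau$ and $e^{r\tau}$ are $\ml{O}(\hbar^{-\delta})$ on $\Omega$. So the derivatives of order $k$ of $\kappa$ and of $e^{-r\tau}H_Va_\tau$ are $\ml{O}(\hbar^{-k\delta})$ there. Applying part~(1) to $a$, $H_{p_0}a$ and $H_Va$, we conclude from~\eqref{e:identity} that $q$ and $H_{p_0}q$ belong to $S_\delta$.\qed

\appendix

\section{Semiclassical calculus}\label{a:pdo}

We explain here how rules~\eqref{e:CV}--\eqref{e:comm} follow from the usual calculus, as presented in~\cite[Ch.~4, 9 and 14]{Zw12} and~\cite[\S3.1]{DyGu14}.

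Take a finite atlas of $M$, a subordinate partition of unity $(\phi_l)$, and real cutoffs $\tilde\phi_l$, supported in the charts and equal to $1$ near $\supp\phi_l$. Let $\Op_l^w$ be the Weyl quantization in the $l$-th chart, transported to $M$ by the isometry $u\mapsto(\det g)^{1/4}u$. We set
$$\Oph(q):=\sum_l\tilde\phi_l\,\Op_l^w(\phi_lq)\,\tilde\phi_l.$$
This operator is selfadjoint for real $q$. Semiclassical measures do not depend on these choices.

\subsection{Boundedness and positivity}

The Calder\'on--Vaillancourt theorem~\cite[Th.~4.23]{Zw12} states that $\|\Op^w(c)\|\leq C\sum_{|\alpha|\leq N}\hbar^{|\alpha|/2}\|\partial^\alpha c\|_\infty$, with $C$ and $N$ depending only on the dimension. Since $\delta<1/2$, it implies~\eqref{e:CV}.

The sharp G\aa rding inequality~\cite[Th.~4.32]{Zw12} states that $\Op^w(c)\geq-C\hbar$ if $c\geq0$ is bounded with all its derivatives. Rescaling $(x,\xi)$ by $\hbar^\delta$ turns $\phi_lq$ into such a symbol, and turns $\hbar$ into $\hbar^{1-2\delta}$. This gives~\eqref{e:garding}.

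\subsection{The commutator rule}

In a chart, the Weyl symbol of $\hat P_\eps$ is $p_\eps+\ml{O}(\hbar)$. Its derivatives are locally bounded, uniformly in $\hbar$ and in $\eps\in[0,1]$. In the composition formula for this symbol and $\phi_lq$, the term of order $k$ is $\hbar^k$ times an expression containing $k$ derivatives of $\phi_lq$, so it has size $\hbar^{k(1-\delta)}$. In the commutator, the terms of order $0$ cancel, and those of order $1$ give the Poisson bracket. The terms involving $[\hat P_\eps,\tilde\phi_l]$ are $\ml{O}(\hbar^\infty)$, because $\tilde\phi_l=1$ near $\supp\phi_l$. Hence, in operator norm,
\begin{align*}
\tfrac i\hbar[\hat P_\eps,\Oph(q)]&=\sum_l\tilde\phi_l\,\Op_l^w\big(H_{p_\eps}(\phi_lq)\big)\,\tilde\phi_l+\ml{O}(\hbar^{1-2\delta})\\
&=\Oph(H_{p_\eps}q)+\sum_l\tilde\phi_l\,\Op_l^w\big(q\,H_{p_\eps}\phi_l\big)\,\tilde\phi_l+\ml{O}(\hbar^{1-2\delta}).
\end{align*}
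Each symbol $qH_{p_\eps}\phi_l$ belongs to $S_\delta$, and a change of chart modifies the quantization of such a symbol by $\ml{O}(\hbar^{1-2\delta})$. Up to this error, the last sum is $\Oph\big(q\,H_{p_\eps}\sum_l\phi_l\big)=0$. This is~\eqref{e:comm}.

\end{document}
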